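\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ba}{{\bf a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\partial}
\newcommand{\sgrad}{\operatorname{sgrad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Zero modes in an arbitrary system of Aharonov--Bohm fluxes:
  an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent Geyler and \v{S}\v{t}ov\'{\i}\v{c}ek proved that chains and
  lattices of Aharonov--Bohm solenoids, as well as sparse perturbations
  of them, carry infinitely many zero modes of the Pauli operator for
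  both directions of the spin. We derive this from one integration by
  parts identity, applied twice. The proof needs no periodicity or
  density assumption, no theory of entire functions and no
  $\bar\partial$-estimates.
\end{abstract}

\section{Introduction}

The ground states of a planar electron in a magnetic field can often be
counted without solving the spectral problem. By the theorem of Aharonov
and Casher \cite{AC}, a regular compactly supported field with $\Phi\ge0$
flux quanta gives the Pauli operator exactly $N(\Phi)$ zero modes, where
$N(\Phi)$ is the number of positive integers strictly smaller than
$\Phi$. We keep this notation throughout, with $N(\infty)=\infty$.

The subject of this note is the field of an array of infinitely thin
solenoids, for which the total flux may be infinite. The main result of
Geyler and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS} concerns solenoids with
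non-integer fluxes placed on a lattice, on a chain, or on a uniformly
discrete finite union of chains or of lattices. It states that both spin
components $H^\pm_{\max}$ of the maximal Pauli operator then have
infinitely many zero modes. This remains true for unions of chains and
for a lattice when a sufficiently sparse set of solenoids is added or
removed. Our aim is to prove all of these statements by a single short
argument.

We show that the existence of zero modes is a local matter. Suppose that
the fractional parts of the fluxes inside some disc add up to $\Phi$.
Then $H^+_{\max}$ has at least $N(\Phi)$ zero modes, whatever solenoids
lie outside the disc. To see this we take an explicit zero mode of the
finite system in the disc, cut it off in a suitable way, and project it
onto the kernel of the full operator. One identity shows that the result
is at least as large in norm as the function we started from. Letting the
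disc grow proves the theorem.

Section~\ref{sec:history} compares this argument with the earlier ones
and names its sources. The operator is defined in
Section~\ref{sec:operator}. Section~\ref{sec:main} contains the entire
proof of the main theorem. Section~\ref{sec:compl}, on which that proof
does not depend, recovers the remaining results of \cite{GS} on zero
modes: those on finite systems and finite perturbations, and those with
a homogeneous background field. Theorems of \cite{GS} are numbered as in
its arXiv version.

\section{Comments on earlier proofs and on the origin of the method}
\label{sec:history}

Zero modes for a lattice of solenoids were found by Geyler and Grishanov
\cite{GG}. Following Dubrovin and Novikov \cite{DN}, both \cite{GG} and
\cite{GS} look for entire functions that are square integrable with a
weight determined by the field. For a single lattice this is quick (see
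Theorem~\ref{thm:lattice} below). In general, however, each geometry
needs its own trial functions and estimates. The perturbations in
\cite{GS} also need the growth theory of canonical products, which is
the source of the sparseness assumptions.

Rozenblum and Shirokov \cite[Theorems 3.1 and 3.2]{RS} removed the
geometry by treating non-negative fields of infinite flux. They
redistribute a part of the flux and then apply H\"ormander's weighted
existence theorem for the $\bar\partial$-equation
\cite[Theorem 4.4.2]{Hor}. Borichev, Le and Youssfi
\cite[Section 2]{BLY} completed this result to an exact dimension
formula, using an estimate of Hayman when the flux is finite. Thus the
statements of Theorems~\ref{thm:main} and \ref{thm:exact} below follow
from \cite{RS,BLY}, and only the proof of Theorem~\ref{thm:main} is
offered as new. The shortest earlier route known to us is to split off a
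finite part of the flux and apply the H\"ormander--Bombieri theorem
\cite[Theorem 4.4.4]{Hor} to the rest, as is done for smooth weights in
\cite[Theorem 3.1]{BLY}. There the difficulty lies in the quoted theorem.

The proof given here quotes no existence theorem other than that of the
orthogonal projection in a Hilbert space, and it never constructs a
scalar potential for the infinite system. In return it is specific to
solenoids, whose field vanishes off a discrete set, and it gives the
zero modes as projections of explicit functions rather than in closed
form.

The ideas behind it are classical in Hodge theory. In geometric terms,
Lemma~\ref{lem:id} says that $\|g\|^2-\|h\|^2$ depends only on the
cohomology class of a closed form $g\,dz+h\,d\bar z$ with values in a
flat unitary line bundle. For finitely many punctures, Deligne and Mostow
\cite[\S2]{DM} computed the signature of this Hermitian form by means of
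the differentials $p(z)\prod_j(z-\omega_j)^{-\alpha_j}dz$, which are
also our starting point. The passage from compactly supported closed
forms to square integrable harmonic ones is Weyl's method of orthogonal
projection \cite{Weyl}; compare \cite[Proposition 4.9]{APS} and, for flat
bundles over surfaces, \cite{KPW}. We do not know of an earlier
application of these ideas to infinite systems of solenoids. None of the
results just mentioned is used below.

\section{The Pauli operator with Aharonov--Bohm fluxes}
\label{sec:operator}

We write $z=x+iy$ and denote the norm of $L^2=L^2(\C)$ by $\|\cdot\|$.
Let $\Omega\subset\C$ be discrete, that is, have finitely many points in
each disc. Let $b_0$ and $\theta_\omega$, $\omega\in\Omega$, be real
numbers. A vector potential of the field
$$
b=b_0+2\pi\sum_{\omega\in\Omega}\theta_\omega\,\delta(z-\omega)
$$
is a smooth real vector field $\ba=(a_x,a_y)$ on $\C\setminus\Omega$
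such that $\dd_xa_y-\dd_ya_x=b_0$ there and the circulation of $\ba$
along the circle $|z-\omega|=\epsilon$ tends to $2\pi\theta_\omega$ as
$\epsilon\to0$. The homogeneous component $b_0$ is zero except in
Section~\ref{sec:compl}. The fractional part of $\theta$ is denoted by
$\{\theta\}\in[0,1[$.

The differential expressions
$$
T_\pm=T_\pm(\ba)=(-i\dd_x-a_x)\pm i(-i\dd_y-a_y)
$$
are formally adjoint to each other, and $T_+T_--T_-T_+=2b_0$ on
$\C\setminus\Omega$. As in \cite{GS}, we regard them as operators on
$\DD=C_0^\infty(\C\setminus\Omega)$ and define the two components of the
Pauli operator by $H^\pm_{\max}=\overline{T}_\mp T_\mp^*$. Their zero
modes form the spaces
\begin{equation}\label{eq:ker}
  \ker H^\pm_{\max}=\ker T_\mp^*=(T_\mp\DD)^\perp .
\end{equation}
We shall use three standard facts.

\medskip\noindent
\emph{Spin reversal.} Since
$\overline{T_+(\ba)u}=-T_-(-\ba)\bar u$, complex conjugation maps
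$\ker H^-_{\max}(\ba)$ onto $\ker H^+_{\max}(-\ba)$. It is therefore
enough to study $H^+_{\max}$.

\medskip\noindent
\emph{Change of gauge.} Let $D$ be an open disc or the whole plane.
Suppose that $\ba$ and $\ba'$ have the same $b_0$ and the same solenoids
in $D$, with fluxes differing by integers. Then
$(\ba-\ba')\cdot d{\bf r}$ is a closed form on $D\setminus\Omega$ with
periods in $2\pi\Z$. Hence $U(z)=\exp\big(i\int^z(\ba-\ba')\cdot
d{\bf r}\big)$ is single-valued and smooth, $|U|=1$, and
\begin{equation}\label{eq:gauge}
  T_\pm(\ba)\,U=U\,T_\pm(\ba')\quad\text{on }D\setminus\Omega .
\end{equation}

\noindent
\emph{The Aharonov--Casher factorization.} If
$\ba=\sgrad\phi=(-\dd_y\phi,\dd_x\phi)$, then
\begin{equation}\label{eq:AC}
  T_+u=-2i\,e^{-\phi}\,\dd_{\bar z}(e^{\phi}u),\qquad
  T_-u=-2i\,e^{\phi}\,\dd_{z}(e^{-\phi}u).
\end{equation}

\section{Zero modes of the operators $H^\pm_{\max}$}
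\label{sec:main}

In this section $b_0=0$, so that $T_+$ and $T_-$ commute on
$\C\setminus\Omega$.

\subsection{An arbitrary system of solenoids}

\begin{lem}\label{lem:id}
  Let $g,h\in L^2$ be smooth on $\C\setminus\Omega$ and satisfy
  $T_+g=T_-h$ there. Then for every $u\in\DD$
  \begin{equation}\label{eq:id}
    \|g-T_-u\|^2-\|h-T_+u\|^2=\|g\|^2-\|h\|^2 .
  \end{equation}
\end{lem}

\begin{proof}
  Integration by parts gives
  $\langle g,T_-u\rangle=\langle h,T_+u\rangle$. The pair $(T_-u,T_+u)$
  also satisfies the hypothesis, so $\|T_-u\|^2=\|T_+u\|^2$. Now expand
  the squares.
\end{proof}

\begin{thm}\label{thm:main}
  For every discrete set $\Omega$ and all real fluxes $\theta_\omega$,
  $$
  \dim\ker H^+_{\max}\ge N\Big(\sum_{\omega\in\Omega}\{\theta_\omega\}\Big),
  \qquad
  \dim\ker H^-_{\max}\ge N\Big(\sum_{\omega\in\Omega}\{-\theta_\omega\}\Big).
  $$
\end{thm}

\begin{proof}
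  Let $\omega_1,\ldots,\omega_n$ be the points of $\Omega$ in the disc
  $D=\{|z|<R\}$. Put $\alpha_j=\{\theta_{\omega_j}\}$ and
  $\Phi=\sum_j\alpha_j$. Since $R$ is arbitrary, and by spin reversal, it
  suffices to prove that $\dim\ker H^+_{\max}\ge N(\Phi)$. We may assume
  that $\Phi>1$.

  Let $\phi=\sum_j\alpha_j\ln|z-\omega_j|$, and let
  $T^0_\pm=T_\pm(\sgrad\phi)$ be the operators of this finite system.
  The polynomials $p$ of degree less than $\Phi-1$ form a space of
  dimension $N(\Phi)$. For each of them, the function
  $$
  F=p\,e^{-\phi}=p(z)\prod_j|z-\omega_j|^{-\alpha_j}
  $$
  belongs to $L^2$, and $T^0_+F=0$ by (\ref{eq:AC}).

  \medskip\noindent
  (A) \emph{A primitive of $F$ near infinity.} Fix $r,r'$ with
  $\max_j|\omega_j|<r<r'<R$. The function
  $q(z)=\prod_j(1-\omega_j/z)^{\alpha_j}$, $q(\infty)=1$, is holomorphic
  and has no zeros for $|z|\ge r$. Expand
  $p/q=\sum_{k<\Phi-1}c_kz^k$ in a Laurent series there, and set
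  $$
  G=\frac i2\,q\,e^{-\phi}\sum_{k<\Phi-1}\frac{c_k\,z^{k+1}}{k+1-\Phi}\,,
  \qquad |z|\ge r .
  $$
  As $e^{\phi}=|z|^\Phi|q|$, we have $G\to0$ at infinity. The function
  $e^\phi G$ is holomorphic, so $T^0_+G=0$. Moreover,
  $qe^{-2\phi}=|z|^{-2\Phi}/\bar q$ and
  $\dd_z(|z|^{-2\Phi}z^{k+1})=(k+1-\Phi)|z|^{-2\Phi}z^k$. Hence
  $\dd_z(e^{-\phi}G)=\frac i2\,p\,e^{-2\phi}$, that is, $T^0_-G=F$.

  \medskip\noindent
  (B) \emph{The cut-off.} Fix a smooth function $\chi$ equal to $0$ for
  $|z|\le r$ and to $1$ for $|z|\ge r'$. Put
  $$
  w=\chi G,\qquad g=F-T^0_-w,\qquad h=-T^0_+w .
  $$
  By (A), $g$ and $h$ vanish for $|z|\ge r'$; in particular,
  $T^0_\pm w\in L^2$. Since $T^0_+$ and $T^0_-$ commute and $T^0_+F=0$,
  we have $T^0_+g=T^0_-h$.

  Apply Lemma~\ref{lem:id} to the finite system, the pair $(F,0)$ and
  $u=\zeta_mw$. Here $\zeta_m(z)=\zeta(z/m)$ with a real
  $\zeta\in C_0^\infty(\C)$ equal to $1$ on the unit disc. As
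  $m\to\infty$, we have $T^0_\pm(\zeta_mw)\to T^0_\pm w$ in $L^2$,
  because
  $\|w\nabla\zeta_m\|\le\|\nabla\zeta\|\sup_{|z|\ge m}|w|\to0$. In the
  limit, (\ref{eq:id}) reads
  \begin{equation}\label{eq:pos}
    \|g\|^2-\|h\|^2=\|F\|^2 .
  \end{equation}

  \noindent
  (C) \emph{The projection.} Fix $U$ as in (\ref{eq:gauge}), with
  $\ba'=\sgrad\phi$, and extend $Ug$ and $Uh$ by zero outside $D$. These
  functions are smooth on $\C\setminus\Omega$ and satisfy
  $T_+(Ug)=T_-(Uh)$ there. Lemma~\ref{lem:id} for the full system,
  together with (\ref{eq:pos}), gives
  $$
  \|Ug-T_-u\|^2\ge\|Ug\|^2-\|Uh\|^2=\|F\|^2
  \qquad\text{for all }u\in\DD .
  $$
  Therefore the orthogonal projection $\psi$ of $Ug$ onto
  $(T_-\DD)^\perp=\ker H^+_{\max}$ satisfies $\|\psi\|\ge\|F\|$. The map
  $p\mapsto\psi$ is linear, and this inequality shows that it is
  injective.
\end{proof}

\subsection{Chains, lattices and their perturbations}

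\begin{cor}\label{cor:inf}
  Suppose that, for some $\epsilon>0$, infinitely many solenoids have
  fluxes at distance at least $\epsilon$ from $\Z$. Then both operators
  $H^\pm_{\max}$ have infinitely many linearly independent zero modes.

  In particular, this holds for every finite union of chains or lattices
  with periodic fluxes that are not all integers. It still holds after
  adding any discrete set of solenoids and removing any set that leaves
  infinitely many of the original non-integer ones.
\end{cor}

\begin{proof}
  Both sums in Theorem~\ref{thm:main} have infinitely many terms not
  smaller than $\epsilon$. In a periodic system the fluxes take finitely
  many values, and each value is taken infinitely often.
\end{proof}

\begin{rem}
  The corollary contains the results of \cite{GS} on chains
  (Theorems 8.4--8.6), on lattices (Theorems 8.8 and 8.10--8.12) and on
  irregular systems (Theorem 9.10). It also contains the perturbation
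  results, Theorems 9.3, 9.5 and 9.9. Indeed, their hypotheses imply that
  the sum of $|\omega|^{-1}$ (for chains) or of $|\omega|^{-2}$ (for a
  lattice) over the removed points $\omega\ne0$ converges. The same sum
  over a whole chain or lattice diverges, so infinitely many solenoids
  remain. Uniform discreteness, the conditions on the directions of the
  chains and the sparseness of the added solenoids are not needed.
\end{rem}

\section{The exact multiplicity. Addition of a homogeneous field}
\label{sec:compl}

Apart from one use of Theorem~\ref{thm:main} in each of
Theorems~\ref{thm:exact} and \ref{thm:hom}, the arguments of this
section are standard. They are included so that the other results of
\cite{GS} on zero modes are covered as well.

\subsection{An upper bound}

Let $b_0$ be arbitrary and let $\phi$ be any real solution of
$$
\Delta\phi=b_0+2\pi\sum_{\omega\in\Omega}\{\theta_\omega\}\,\delta(z-\omega).
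$$
One solution is $b_0|z|^2/4+\Re\int^zM\,dz$, where $M$ is a
Mittag-Leffler function with principal parts
$\{\theta_\omega\}/(z-\omega)$. By (\ref{eq:gauge}) we may take
$\ba=\sgrad\phi$. By (\ref{eq:ker}) and (\ref{eq:AC}), a function
$\psi\in L^2$ is then a zero mode of $H^+_{\max}$ exactly when
$f=e^\phi\psi$ is holomorphic on $\C\setminus\Omega$. As $e^\phi$ is
locally bounded, $f$ is locally square integrable, and its singularities
are removable. So the zero modes are the functions $fe^{-\phi}\in L^2$
with $f$ entire.

The mean value $m(r)$ of $\phi$ over the circle $|z|=r$ is continuous
for $r>0$. By Green's formula, apart from the radii $r=|\omega|$,
\begin{equation}\label{eq:mean}
  r\,m'(r)=\frac{b_0r^2}{2}+\sum_{|\omega|<r}\{\theta_\omega\}.
\end{equation}

\begin{lem}\label{lem:upper}
  If $m(r)\le\Phi\ln r+C$ for large $r$, where $0\le\Phi<\infty$, then
  $\dim\ker H^+_{\max}\le N(\Phi)$.
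\end{lem}

\begin{proof}
  Let $\psi=fe^{-\phi}\ne0$ be a zero mode, and let $k\ge0$ be the order
  of vanishing of $f$ at $0$. Since $\ln|f/z^k|$ is subharmonic, the mean
  of $\ln|f|$ over $|z|=r$ is at least $k\ln r-C'$. By convexity of the
  exponential, the mean of $|\psi|^2$ is at least $c\,r^{2k-2\Phi}$ for
  large $r$, with $c>0$. So $\psi\in L^2$ forces $k+1<\Phi$, that is,
  $k<N(\Phi)$. Thus a zero mode is determined by the first $N(\Phi)$
  Taylor coefficients of $f$.
\end{proof}

\begin{thm}\label{thm:exact}
  For $b_0=0$, both inequalities in Theorem~\ref{thm:main} are
  equalities.
\end{thm}

\begin{proof}
  If $\Phi=\sum_\omega\{\theta_\omega\}$ is infinite, there is nothing to
  prove. Otherwise $rm'(r)\le\Phi$ by (\ref{eq:mean}), and
  Lemma~\ref{lem:upper} applies. Spin reversal gives the second equality.
\end{proof}

The multiplicity therefore does not depend on the positions of the
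solenoids and cannot decrease when solenoids are added. This gives
Theorems 8.3, 9.1 and 9.2 of \cite{GS}.

\subsection{Solenoids in a homogeneous field}

Let $n(r)$ be the number of points of $\Omega$ with $|\omega|\le r$. The
next theorem contains \cite[Theorem 8.13]{GS}, whose two hypotheses imply
$n(r)=O(r^2)$ and $n(r)=o(r^2)$, respectively.

\begin{thm}\label{thm:hom}
  Let $b_0>0$. Then $H^+_{\max}$ has infinitely many zero modes. If
  $\limsup_{r\to\infty}n(r)/r^2<b_0/2$, then $H^-_{\max}$ has none. For
  $b_0<0$ the same holds with $|b_0|$ in place of $b_0$ and the two
  operators exchanged.
\end{thm}

\begin{proof}
  Write $\phi=\phi_1+b_0|z|^2/4$. Choose distinct points
  $z_1,\ldots,z_{2k}\notin\Omega$ and put
  $\phi_2=\frac12\sum_j\ln|z-z_j|$. Theorem~\ref{thm:main}, applied to
  $\sgrad(\phi_1+\phi_2)$, gives $k-1$ linearly independent entire
  functions $f$ with $fe^{-\phi_1-\phi_2}\in L^2$. Since
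  $\exp(\phi_2-b_0|z|^2/4)$ is bounded, they satisfy $fe^{-\phi}\in L^2$.
  As $k$ is arbitrary, the first assertion follows.

  For the potential $-\ba$, formula (\ref{eq:mean}) gives
  $rm'(r)\le n(r)-b_0r^2/2$, which is negative for large $r$ under the
  density assumption. Lemma~\ref{lem:upper} with $\Phi=0$ and spin
  reversal prove the second assertion. Spin reversal also settles the
  case $b_0<0$.
\end{proof}

The last theorem is \cite[Theorem 8.16]{GS}, stated for both signs of
$b_0$ at once. Its proof is that of \cite{DN,GG,GS}, with a Fourier
series in place of the Weierstrass $\sigma$-function.

\begin{thm}\label{thm:lattice}
  Let the system be periodic with respect to a lattice whose cell has
  area $S$ and contains $n$ solenoids with fluxes
  $\theta_1,\ldots,\theta_n\in\,]0,1[$. Put
  $\eta=b_0S/2\pi+\sum_j\theta_j$. Then $H^+_{\max}$ has a zero mode if
  and only if $\eta>0$, and $H^-_{\max}$ has one if and only if $\eta<n$.
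  A nontrivial kernel is infinite-dimensional.
\end{thm}

\begin{proof}
  The periodic distribution $b$ has mean value $c=2\pi\eta/S$. Solving in
  Fourier series, we find a real periodic distribution $v$ with
  $\Delta v=b-c$. It is smooth off $\Omega$, and
  $v-\theta_\omega\ln|z-\omega|$ is smooth near each $\omega\in\Omega$.
  Hence $v$ is bounded above and $e^{-2v}$ is integrable over a cell.
  Take $\phi=v+c|z|^2/4$. If $c>0$, then $pe^{-\phi}\in L^2$ for every
  polynomial $p$. If $c\le0$, then $\phi$ is bounded above, and
  Lemma~\ref{lem:upper} with $\Phi=0$ excludes zero modes. Finally, spin
  reversal and a change of gauge replace $b_0$ by $-b_0$ and $\theta_j$
  by $1-\theta_j$, and so $\eta$ by $n-\eta$.
\end{proof}

\end{document}
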